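# The Alphabet Size of Secure Network Codes for Wiretap Networks of Type II

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the field size needed for secure linear multicast at the optimal rate $n-\mu$, when the min-cut to each of $t$ receivers is $n$ and a wiretapper reads $\mu$ edges. El Rouayheb, Soljanin and Sprintson showed that, for fixed $n$ and $\mu\ge2$, a field of size $O(t^{2\mu-2})$ suffices. We determine the optimal exponent whenever $n\ge 6(\mu-1)$: the worst-case field size is $t^{\mu-1}$, up to a polylogarithmic factor. The lower bound holds over all finite fields, even if the coset code and the network code are designed jointly. We also show that, at every positive rate, prime fields must have size at least $t^{\mu/12}$ on some networks.

## I. Introduction

A source multicasts a message to $t$ receivers over an acyclic network with unit capacity edges, and the min-cut to each receiver is $n$. Linear network coding achieves rate $n$ [1], [2], and any field with at least $t$ elements will do [3]. If a wiretapper reads $\mu$ edges of its choice and must learn nothing, the optimal rate drops to $k=n-\mu$. We ask how large the field must then be.

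Cai and Yeung [4] achieved this rate on a network with edge set $E$ using a field of size about $\binom{|E|}{\mu}$. El Rouayheb, Soljanin and Sprintson [5] combined Ozarow–Wyner coset coding [6] with the algorithm of [3] and lowered this to $\binom{|E|-1}{\mu-1}+t$. Using the bound of [7] on encoding edges, they also obtained a bound that does not depend on the network size. It is $O(t^{2\mu-2})$ for fixed $n$ and $\mu\geq 2$, and they asked whether tighter bounds exist. The rank-metric scheme of Silva and Kschischang [8] needs an alphabet of size $O(t^n)$. Guang and Yeung [9] gave a sufficient size that depends on the topology.

Less is known about necessary sizes. Feldman *et al.* [10] showed that securing a *given* network code can require a large field, and [8] contains a converse for schemes that must work with *every* network code. When the network code may be chosen freely, size $\Omega(\sqrt t)$ is necessary on some networks [11], [5]. We know of no published lower bound in this setting that is superlinear in $t$ for fixed $n$.

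Let $Q(n,\mu,t)$ be the maximum, over all such networks, of the smallest field size that admits a secure linear code of rate $n-\mu$. We prove that, for fixed $\mu\ge2$ and $n\ge6(\mu-1)$,

$$
\Omega\big((t/\log^2t)^{\mu-1}\big)\;\le\; Q(n,\mu,t)\;\le\; O\big(t^{\mu-1}\big). \tag{1}
$$

The lower bound is our main result. For smaller $n$ it holds with exponent $\lfloor(k+1)/5\rfloor$. For every $n>\mu$, we also exclude all prime fields of size at most $t^{\mu/12}$. Hence a bound that, like those of [5], applies to all fields above a threshold must have an exponent linear in $\mu$ at every rate.

Section II fixes the model, and Section III proves the upper bound. Section IV introduces the networks used for the converse, and Section V proves two lemmas on random coding vectors. Section VI proves the lower bounds. Section VII discusses related work, and Section VIII lists open problems.

## II. Wiretap Network II

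The source holds a message in $\mathbb F_q^k$, where $k=n-\mu\ge1$, and an independent uniform key of any length. There is no other randomness. Each edge carries a linear form in the message and the key, called its *coding vector*. A node other than the source sends linear combinations of what it receives.

Let $\mathcal S$ be the $k$-dimensional space of forms in the message alone. For a coset code, $\mathcal S$ is the row space of the parity check matrix. As in [5, Theorem 1], the code is *secure* if

1. the span of the coding vectors entering each receiver contains $\mathcal S$, and
2. the span of any $\mu$ coding vectors meets $\mathcal S$ only in $0$.

We write $\langle\cdot\rangle$ for linear span and use natural logarithms. Implied constants may depend on $n$ and $\mu$.

**Lemma 1.** *If a receiver has exactly $n$ incoming edges, their coding vectors are independent in every secure code.*

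*Proof.* Let $U\supseteq\mathcal S$ be their span. If $\dim U\le\mu$, the wiretapper can read all of $U$. Otherwise $\mu$ of the edges span a $\mu$-dimensional subspace of $U$ that meets $\mathcal S$ trivially, so $\dim U\ge\mu+k=n$. ∎

## III. Sufficient Alphabet Size

We follow the design method of [5], with a count of encoding edges that is linear in $t$.

Attach $n$ input edges to the source, carrying the unit vectors. For each receiver $i$, fix a set $O_i$ of $n$ incoming edges that are the ends of edge-disjoint paths from the inputs. A *transition* is a pair $(a,e)$ of consecutive edges. Choose a minimal set of transitions that supports such a path system for every $O_i$, and discard all other transitions. An edge is *encoding* if at least two transitions enter it.

**Lemma 2.** *There are at most $n^3(t-1)$ encoding edges.*

*Proof.* Give each transition an indeterminate weight $x_{ae}$, as in [12]. Let $P(e,f)$ be the total weight of the paths from $e$ to $f$, with $P(e,e)=1$. Let $v_f$ be the row vector of the values $P(\iota,f)$ over the inputs $\iota$, and let $B_i$ have rows $v_o$, $o\in O_i$. Then $\det B_i$ is a signed sum of distinct squarefree monomials, one for each path system of receiver $i$. Put

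$$
\phi_i(e)=B_i^{-1}\big(P(e,o)\big)_{o\in O_i},\qquad G_i(e,f)=P(e,f)-v_f\phi_i(e).
$$

From $\partial P(e,f)/\partial x_{ab}=P(e,a)P(b,f)$ we get

$$
\frac{\partial G_i(e,f)}{\partial x_{ab}}=G_i(e,a)G_i(b,f),\qquad 
\frac{\partial\log\det B_i}{\partial x_{ab}}=v_a\phi_i(b)=-G_i(b,a).
$$

Let $f$ be encoding, with entering transitions $(a,f)$ and $(a',f)$. By minimality, all path systems of some receiver $i$ use the first, and all those of some receiver $j$ use the second. Therefore

$$
v_a\phi_i(f)=1/x_{af},\qquad v_a\phi_j(f)=0,\qquad v_f\phi_i(f)=v_f\phi_j(f)=1 .
$$

Let $e$ be an encoding edge preceding $f$ in a topological order. For $l\in\{i,j\}$, the function $G_l(f,a)$ does not depend on any $x_{ce}$. So

$$
0=\sum_c x_{ce}\,G_l(f,c)\,G_l(e,a)=-\big(v_e\phi_l(f)\big)\,G_l(e,a).
$$

Since $G_j(e,a)-G_i(e,a)=v_a(\phi_i(e)-\phi_j(e))$, the product

$$
D_f(e)=\big(v_e\phi_i(f)\big)\big(v_e\phi_j(f)\big)\;v_a\big(\phi_i(e)-\phi_j(e)\big)
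$$

vanishes for every such $e$. On the other hand, $D_f(f)=1/x_{af}\ne0$.

Now $D_f(e)$ is a linear function of the tensor $v_e\otimes v_e\otimes(\phi_l(e)-\phi_1(e))_{l=2}^t$. By triangularity, the tensors of the encoding edges are linearly independent. They lie in a space of dimension $n^3(t-1)$. ∎

**Theorem 1.** *For $2\le\mu<n$, a secure code exists over every field of size $q\ge\binom{n^3t}{\mu-1}+t$.*

*Proof.* Let $\mathcal S$ be an $[n,k]$ MDS code, so that any $\mu$ inputs satisfy condition 2. Process the edges in topological order. A non-encoding edge copies its predecessor, or carries $0$ if it has none. For an encoding edge $f$, let $U$ be the span of its predecessors. Choose its vector in $U$, outside the following proper subspaces of $U$:

- the at most $t$ subspaces that would make some receiver's current path edges dependent, as in [3];
- every proper subspace of the form $U\cap(\langle W\rangle+\mathcal S)$, where $W$ consists of $\mu-1$ inputs or earlier encoding edges.

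By Lemma 2 there are at most $q$ of these, so they do not cover $U$. If $U\subseteq\langle W\rangle+\mathcal S$, then condition 2 for $W$ and each predecessor gives $U\subseteq\langle W\rangle$. In either case $W\cup\{f\}$ satisfies condition 2. ∎

## IV. Test Networks

We describe a network by a list of *symbols*. The first $n$ are the *roots*, and every other symbol has some earlier symbols as *parents*. Each symbol is an edge. The roots are the only edges leaving the source. The tail of any other symbol is a new node, which receives one edge from the head of each parent.

A *test* is a set of symbols that is independent for some choice of coding coefficients over some field, with the roots independent. Complete it with roots to a basis for that choice, and attach a receiver to the heads of these $n$ symbols. This receiver has min-cut $n$. By Lemma 1, the test is independent in *every* secure code.

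We identify symbols with their coding vectors. The roots then form a basis of a space $V_0\supseteq\mathcal S$. We use two building blocks.

- A *pencil* consists of $r$ symbols with the same two roots as parents, with every pair tested. Its symbols are pairwise nonparallel vectors in a plane, so $q\ge r-1$. Different pencils use disjoint roots.
- A *mixture* of symbols $a_1,\dots,a_j$, which descend from disjoint sets of roots, is a symbol with these parents. For each $i$ we test it together with all parents except $a_i$. It therefore equals $\sum c_ia_i$ with every $c_i\ne0$.

Given $\ell$ pencils $(b_{l,1},\dots,b_{l,r})$, a vector has *word* $\omega\in[r]^\ell$ if it equals $\sum_l c_lb_{l,\omega_l}$ with every $c_l\neq0$. A subspace *admits* $\omega$ if it contains such a vector.

**Lemma 3.** *A subspace of dimension $D\ge1$ of the sum of the $\ell$ planes admits at most $r^{D-1}$ words.*

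*Proof.* Suppose it projects onto one of the planes. Fixing the letter of that plane confines the vector to a subspace of dimension $D-1$, and we use induction. Otherwise each letter has at most one possible value. ∎

Let $E_0$ be a set of $\mu-1-d$ roots, and let $V\subseteq V_0$ meet $\langle E_0\rangle$ trivially. The quotient $\bar V=V_0/(\mathcal S+\langle E_0\rangle)$ has dimension $d+1$, and we denote images in it by a bar. Since the wiretapper may read $E_0$ and $d+1$ further edges,

$$
\text{any } d+1 \text{ independent symbols in } V \text{ have independent images in } \bar V. \tag{2}
$$

**Example 1.** Let $\mu,k\ge2$ and $d=1$. Take two pencils and one mixture for each of the $r^2$ words. This uses $t=3r^2-r$ receivers and leaves at least $\mu-2$ roots for $E_0$. The mixtures are pairwise nonparallel, so by (2) they give distinct points of a projective line. Hence $q\ge t/3-1$. In particular, $Q(n,2,t)=\Theta(t)$ for $n\ge4$.

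For larger $d$ we will add mixtures with randomly chosen parents. The difficulty is that the code is designed after this choice is known.

## V. Leakage Among Random Coding Vectors

### A. From distributions to networks

Let $\nu$ be a probability measure on a finite set $\Omega$, in which some tuples are *forbidden*. An *$(\alpha,\sigma)$-witness* is a function $w:\Omega^{d+1}\to[0,\sigma^d]$, for some $1\le d<\mu$, such that

- $w$ vanishes on tuples that are not forbidden;
- $\mathbb Ew\ge\alpha$ under $\nu^{d+1}$;
- the average of $w$ over any one coordinate, with the others fixed, is at most $1$.

If $\nu(\cdot\mid A)$ has such a witness, then setting $w=0$ outside $A^{d+1}$ gives an $(\alpha\nu(A)^\mu,\sigma)$-witness for $\nu$.

**Lemma 4.** *For every $\alpha>0$ there is $C$ with the following property. Let $\mathcal T$ and $\Theta$ be finite sets, let $\sigma$ be a positive integer, and let $\Lambda\ge1$. For each $\theta\in\Theta$, let $\Omega_\theta$ be a set of size at most $e^\Lambda$, with a family of forbidden tuples and a type in $\mathcal T$ for each element. Suppose that every probability measure on any $\Omega_\theta$ that gives each type mass at most $110/|\mathcal T|$ has an $(\alpha,\sigma)$-witness.*

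*If $M\ge C(\log|\Theta|+\sigma\Lambda^2)$, then there are types $\tau_1,\dots,\tau_M$ such that, for every $\theta$, every sequence in $\Omega_\theta$ with these types contains a forbidden tuple on distinct indices.*

*Proof.* Suppose not. Draw the types independently and uniformly. Then draw $(\theta,Y_1,\dots,Y_M)$ uniformly among the choices with these types and no forbidden tuple. Given $\theta$, the sequence is exchangeable. Hence $h_j=H(Y_{j+1}\mid\theta,Y_1,\dots,Y_j)$ is nonincreasing and lies in $[0,\Lambda]$. Put

$$
N=\mu\sigma,\qquad \gamma=4^{-\mu-1}\alpha,\qquad J=\lceil2\mu^2\Lambda/\gamma^2\rceil .
$$

Some $j\le(J-1)N$ has $h_j-h_{j+N}\le\Lambda/J$. Given $\Xi=(\theta,Y_1,\dots,Y_j)$, let $\nu$ be the law of $Y_{j+1}$ and $\rho$ the law of $(Y_{j+1},\dots,Y_{j+N})$. Then

$$
\mathbb E\,D(\rho\,\|\,\nu^N)=\sum_{i=0}^{N-1}(h_j-h_{j+i})\le N\Lambda/J .
$$

The types are independent, so for large $C$,

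$$
I(\Xi;\tau_{j+1})\le \frac{H(\Xi)}{M-j}\le\frac{\log|\Theta|+JN\Lambda}{M-JN}\le\frac13 .
$$

By Markov's inequality we can fix $\Xi$ so that $D(\rho\|\nu^N)\le3N\Lambda/J$ and the type distribution of $\nu$ has divergence at most $1$ from uniform. Since $\rho$ avoids forbidden tuples,

$$
\nu^N(\text{no forbidden tuple})\ge e^{-3N\Lambda/J}\ge e^{-1.5\gamma^2N/\mu^2}. \tag{3}
$$

The types of mass above $e^4/|\mathcal T|$ have total mass at most $(1+1/e)/4<1/2$. Conditioning on the other types shows that $\nu$ has a $(2^{-\mu}\alpha,\sigma)$-witness $w$.

Among $N$ independent samples from $\nu$, take $d+1$ disjoint groups of size $\sigma$. Mark each transversal of these groups independently with probability $\eta w/\sigma^d$, where $\eta=2^{-\mu-1}$. The expected number of marked transversals is $\eta\sigma\mathbb Ew$. For a nonempty proper set $I$ of positions, the expected number of ordered marked pairs agreeing exactly on $I$ is at most

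$$
\eta^2\sigma^{2-|I|}\,\mathbb E\big[\mathbb E(w\mid y_I)^2\big]\le\eta^2\sigma\,\mathbb Ew .
$$

There are fewer than $2^\mu$ sets $I$. So the largest number $X$ of disjoint forbidden tuples satisfies $\mathbb EX\ge\eta\sigma\mathbb Ew/2\ge\gamma\sigma$. Changing one sample changes $X$ by at most $1$. The bounded differences inequality [13] gives $\Pr(X=0)\le e^{-2\gamma^2N/\mu^2}$, contradicting (3). ∎

### B. Constructing a witness

Let $V\to\bar V$ be a linear map over $\mathbb F_q$ with $\dim\bar V=d+1$, and let $\nu$ be a probability measure on $V$. A $(d+1)$-tuple *leaks* if it is independent and its image is dependent. A list of vectors is *$\delta$-light* if any $d+1$ of them are independent and any $d$ span a subspace of measure at most $\delta/q$.

**Lemma 5.** *For each $d\ge2$ there is $R\ge d+2$ such that, for every $\beta>0$, there are $\alpha,\delta,K>0$ with the following property. Suppose that*

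1. *the kernel has measure zero, and the preimage of each one-dimensional subspace has measure at most $1/(Kq)$;*
2. *$R$ independent samples are $\delta$-light with probability at least $\beta$.*

*If $\sigma^d\ge Kq$, then $\nu$ has an $(\alpha,\sigma)$-witness supported on leaking tuples.*

*Proof.* By Ramsey's theorem, choose $R$ so that every two-coloring of the subsets of sizes $2,\dots,d$ of an $R$-set has a $d$-subset within which color depends only on size.

If the samples contain a leaking tuple with probability at least $\beta/2$, the indicator of leaking is a witness. We may therefore assume that, with probability at least $\beta/2$, the samples are light and any $d+1$ of their images are independent.

For a set $I$ of samples, let $\lambda(I)$ be the measure of the preimage of $\langle\bar I\rangle$. For $x\notin I$ put $p_x(I)=\lambda(I+x)-\lambda(I)$. For a constant $L=L(d,\beta)$, we claim that discarding an event of probability at most $\beta/4$ ensures

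$$
\lambda(I)\ge 1/(Lq)\qquad (|I|=d), \tag{4}
$$

$$
p_x(I)\,p_x(I')\le L\,p_x(I\cap I')\,p_x(I\cup I')\qquad (x\notin I\cup I',\ |I\cup I'|<d). \tag{5}
$$

For (4), fix $d-1$ independent images. They lie in $q+1$ hyperplanes, so (4) fails with probability at most $(q+1)/(Lq)$.

For (5), fix the samples in $I\cup I'$, with independent images, and let $\bar x$ lie outside their span. Call two such vectors *equivalent modulo $I$* if their images span the same space together with $\bar I$. The class of $x$ has measure $p_x(I)$. Its classes modulo $I$ and $I'$ both lie in its class modulo $I\cup I'$, and they intersect in its class modulo $I\cap I'$. Summing over classes, with the expectation restricted to these $x$,

$$
\mathbb E_x\,\frac{p_x(I)\,p_x(I')}{p_x(I\cap I')\,p_x(I\cup I')}\le\sum_{F\text{ a class modulo }I\cup I'}\frac{\nu(F)^2}{\nu(F)}\le1 .
$$

Markov's inequality and a union bound prove the claim.

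Set $\epsilon=2^{-d-3}/L$, $\delta=1/(4L)$ and $K=2L\epsilon^{1-d}$. Call a set $J$ with $|J|\ge2$ *good* if $\lambda(J-z)\le\epsilon\lambda(J)$ for all $z\in J$. Choose a $d$-set $B$ of samples within which goodness depends only on size.

Some subset of $B$ is good. Otherwise, deleting elements one at a time would lead from (4) to a singleton with $\lambda\ge\epsilon^{d-1}/(Lq)>1/(Kq)$. Consequently any two elements of $B$ lie in a common good subset.

Let $I$ be a nonempty proper subset of $B$. Choose $x\in I$, $z\in B\setminus I$ and a good $J\subseteq B$ containing both. Consider the vectors whose images have support exactly $I$ in the basis $\bar B$. By (5), their measure is at most

$$
p_x(B-x-z)\le L\,p_x(B-x)\,\frac{p_x(J-x-z)}{p_x(J-x)}\le2L\epsilon\,\lambda(B).
$$

Summing over $I$, the vectors whose images lack full support have measure at most $\lambda(B)/4$. By lightness and (4), the subspace $\langle B\rangle$ of $V$ also has measure at most $\lambda(B)/4$. Hence a set of vectors $y$ of measure at least $\lambda(B)/2$ has the following two properties: $B+y$ leaks, and any $d$ of its images span the same hyperplane.

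Define $w=1/\lambda$ on every leaking tuple in which any $d$ images span the same hyperplane, provided the preimage of this hyperplane has measure $\lambda\ge1/(Lq)$. Put $w=0$ elsewhere. Then $w\le Lq\le\sigma^d$. Any $d$ coordinates determine the hyperplane, so the average over the remaining coordinate is at most $1$. Finally, a random $d$-tuple has the properties found for $B$ with probability at least $\beta/(4\binom Rd)$. Thus $\mathbb Ew\ge\beta/(8\binom Rd)$. ∎

## VI. Necessary Alphabet Size

Both constructions use the parameters

$$
r=\lfloor c_0\sqrt t/\log t\rfloor,\qquad \sigma=m=r^2,\qquad M=\lceil C_1m\log^2t\rceil .
$$

Each starts from a *base* network with $O(m)$ symbols and tests, and adds $M$ mixtures. The list of parents of an added mixture is its *type*, and it ranges over a set $\mathcal T$.

Let $\Theta$ be the set of secure codes for the base over the fields to be excluded. We record a code by $q$, $\mathcal S$ and the symbols, written in the basis of roots. Let $\Omega_\theta$ consist of the vectors that one added mixture can carry while the code remains secure. In both constructions such a vector determines its type. A tuple is *forbidden* if, together with some roots, it forms at most $\mu$ vectors that violate condition 2.

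All fields considered have size $t^{O(1)}$, so $\log|\Theta|=O(m\log t)$ and $\Lambda=O(\log t)$. If we verify the witness hypothesis with a constant $\alpha$, then Lemma 4 applies for a large constant $C_1$. It yields a network with no secure code over these fields. For small $c_0$ this network has at most $t$ receivers, and repeating a receiver makes the number exactly $t$.

### A. Arbitrary fields

**Lemma 6.** *Let $d\ge2$, $\ell=d+2$ and $g=4\ell d^2+1$. For large $r$ there is a set $A$ of $r^2$ words in $[r]^\ell$ with the following property. For every $q\le r^{2d}$ and every choice of $\ell$ pencils over $\mathbb F_q$, one can delete $O(r)$ words from $A$ so that no subspace of dimension at most $d$ admits $g$ of the remaining words.*

*Proof.* Draw $r^2$ words independently and uniformly. They are distinct with probability at least $1/2$.

Fix $q$ and the pencils. There are at most $q^{2\ell d}\le r^{4\ell d^2}$ subspaces to consider. By Lemma 3, each admits at most a fraction $r^{-3}$ of all words. Call a set of $g$ draws *bad* if one subspace admits them all. The expected number of bad sets is at most $r^{2g}r^{4\ell d^2-3g}=1/r$. By independence, $\kappa$ pairwise disjoint bad sets exist with probability at most $r^{-\kappa}$.

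There are $r^{O(r)}$ choices of $q$ and the pencils. A union bound with $\kappa=O(r)$ therefore handles all of them. For each choice, delete the words in a maximal family of disjoint bad sets. ∎

**Theorem 2.** *Let $d=\min\{\mu-1,\lfloor(k+1)/5\rfloor\}\ge1$. There is $c>0$ such that, for all large $t$, some network with $t$ receivers and min-cut $n$ has no secure code over any field of size*

$$
q\le c\,(t/\log^2t)^d .
$$

*Proof.* Example 1 covers $d=1$, so let $d\ge2$.

*The network.* The base contains sets $X_1,\dots,X_d$ of $m$ mixtures each, built on separate pencils. The set $X_1$ uses $d+2$ pencils and the words of Lemma 6. Each other $X_j$ uses two pencils and all $r^2$ words. Within each $X_j$ the vectors are pairwise nonparallel.

Let $V$ be the span of the $6d$ roots used. Since $k+1\ge5d$, there remain at least $\mu-1-d$ roots, from which we choose $E_0$. Take $\mathcal T=X_1\times\dots\times X_d$, and call the first entry of a type its *tag*.

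Take the constants of Lemma 5 with $\beta=1/2$, enlarging $K$ so that $K\ge2g/\delta$. We exclude all $q\le m^d/(220K)$.

Fix $\theta$, and let $\nu$ give each type mass at most $110/m^d$. The tags deleted in Lemma 6 have total mass $O(1/r)$, so we condition on the other tags. Each type now has mass at most $220/m^d\le1/(Kq)$, and each tag has mass at most $220/m$. Leaking tuples are forbidden, so it remains to verify the two hypotheses of Lemma 5.

*Hypothesis 1.* Let $y\in\Omega_\theta$, and let $(x_1,\dots,x_d)$ be a type different from that of $y$. The sets $X_j$ lie in independent subspaces, and $y$ has all its coefficients nonzero. Hence $y,x_1,\dots,x_d$ are independent. By (2), $\bar y\notin\langle\bar x_1,\dots,\bar x_d\rangle$, whereas this span contains the image of every vector of type $(x_1,\dots,x_d)$. Thus images are nonzero, and parallel images have the same type. This gives hypothesis 1.

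*Hypothesis 2.* Project onto the planes used by $X_1$ and apply Lemma 6. A subspace of $V$ of dimension at most $d$ then contains fewer than $g$ tags from the support of $\nu$. So it has measure $O(1/m)$, and $d+1$ samples are independent with probability $1-O(1/m)$.

Call an independent $d$-tuple $B$ *heavy* if $U=\langle B\rangle$ has measure above $\delta/q$. In that case the vectors of $U$ with some one tag form a set $D$ with $\nu(D)\ge\nu(U)/g$.

Consider the following step. Choose $i\in[d]$ uniformly, and replace the $i$th entry $y_i$ by a sample from $\nu$ conditioned on $U\setminus\langle B-y_i\rangle$. Leave dependent tuples unchanged. This step preserves both $U$ and the distribution $\nu^d$.

Start from a heavy tuple. The subspaces $\langle B-y_i\rangle$ intersect in $0$, so one of them misses a part of $D$ of measure at least $\nu(D)/d$. One step therefore puts an entry $y_i$ in $D$ with probability at least $1/(d^2g)$.

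For the new tuple, the subspaces $\langle B-y_{i'}\rangle$ with $i'\ne i$ intersect in $\langle y_i\rangle$. This has measure at most $1/(Kq)\le\nu(D)/2$. A second step therefore puts another entry in $D$ with probability at least $1/(2d^2g)$.

The resulting tuple has two equal tags, an event of probability $O(1/m)$ under $\nu^d$. So heavy tuples have probability $O(1/m)$. For large $t$, the $R$ samples are thus $\delta$-light with probability at least $1/2$.

Since $\sigma^d\ge Kq$, Lemma 5 supplies the witness. ∎

If $n\ge6(\mu-1)$, then $d=\mu-1$. Theorems 1 and 2 therefore give the following result.

**Corollary 1.** *For fixed $\mu\ge2$ and $n\ge6(\mu-1)$, the bounds (1) hold. In particular, $\log Q(n,\mu,t)/\log t\to\mu-1$ as $t\to\infty$.*

### B. Prime fields at every rate

When $k$ is small, there are too few roots for the tags. Over prime fields we can replace them by an incidence theorem of Stevens and de Zeeuw [14]:

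> If $v^{7/8}<u<v^{8/7}$ and $v^{-2}u^{13}=O(p^{15})$, then $v$ points and $u$ lines in $\mathbb F_p^2$ have $O((uv)^{11/15})$ incidences.

**Lemma 7.** *Given $R\ge N\ge4$, there are $\beta,\eta>0$ such that the following holds for all large primes $p$. Let $\nu$ be a probability measure on $\mathbb F_p^N\setminus\{0\}$. Suppose that proper subspaces have measure at most $\eta$, and that one-dimensional subspaces have measure at most $p^{-11/4}$. Then, with probability at least $\beta$, any $N$ of $R$ independent samples are linearly independent, and any $N-2$ of them span a subspace of measure at most $p^{-1.04}$.*

*Proof.* Fix a small $\epsilon>0$. For an independent set $I$, let $\lambda^\circ(I)$ be the measure of its linear combinations with all coefficients nonzero. Give $I$ the color

$$
\big\lfloor\epsilon^{-1}\min\{N,-\log_p\lambda^\circ(I)\}\big\rfloor .
$$

Take enough samples to apply Ramsey's theorem to subsets of sizes $1,\dots,N$. If $\eta$ is small and $p$ is large, then with probability at least $1/2$ any $N$ samples are independent and every singleton has $\lambda^\circ>p^{-N}$. Hence there are colors $\chi_1,\dots,\chi_N$ and a constant $\beta>0$ such that, with probability at least $\beta$, a list of $R$ samples has these two properties and all its $j$-subsets have color $\chi_j$.

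Put $f_j=\epsilon\min_{i\le j}\chi_i$. Summing $\lambda^\circ$ over subsets shows that, for such a list and $x\in I$,

$$
\nu(\langle I\rangle)\ \text{ and }\ \nu(\langle I\rangle\setminus\langle I-x\rangle)\ \text{ are both }\ p^{-f_{|I|}+O(\epsilon)} . \tag{6}
$$

In particular, $f_1\ge11/4-\epsilon$ and $f_N=O(\epsilon)$. It suffices to prove $f_{N-2}>1.05$.

*Regularization.* The $N$-tuples with these properties form a set $\mathcal E$ of measure at least $\beta$. For $i\notin I\subset[N]$, a *fiber* is obtained by fixing all entries but $x_i$, and letting $x_i$ range over $\langle x_I,x_i\rangle\setminus\langle x_I\rangle$. Repeatedly delete from $\mathcal E$ any fiber in which its relative measure is positive but below $\beta/(N2^N)$. For each $(i,I)$ the fibers are disjoint, so the total loss is less than $\beta$. We obtain a nonempty $\mathcal E$ that occupies a constant fraction of every fiber it meets.

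*Counting in a plane.* Fix $j\le N-2$ and a tuple of $\mathcal E$. Put $a=f_j-f_{j+1}$ and $b=f_{j+1}-f_{j+2}$. Consider the projective plane of

$$
\langle x_1,\dots,x_{j+2}\rangle/\langle x_1,\dots,x_{j-1}\rangle .
$$

Vary only $x_j$ and $x_{j+1}$, staying in $\mathcal E$ and keeping this plane. Let $\mathcal P$ be the set of points they represent, and let $\mathcal L$ be the set of lines $x_jx_{j+1}$. Up to factors $p^{O(\epsilon)}$, (6) gives the following.

- We have $|\mathcal P|\le p^{a+b}$, by comparing measures.
- Each line of $\mathcal L$ contains $p^a$ points of $\mathcal P$. The upper bound compares measures, and the lower bound moves $x_j$ along the line.
- Moving $x_j$ and then $x_{j+1}$ within the plane produces at least $p^{2(a+b)}$ pairs of points. Hence $|\mathcal L|\ge p^{2b}$.
- Joining the $p^a$ positions of $x_j$ on one line to $x_{j+2}$ gives lines that meet only at $x_{j+2}$. Each has measure $p^{-f_{j+1}}$ outside that point. Hence $a\le b+O(\epsilon)$.

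We claim that $b\le0.55$ implies $a\le\frac34b+O(\epsilon)$. Suppose that $a-\frac34b$ exceeds a large multiple of $\epsilon$. Then so does $b$, by the last item. Keep $u=p^{2b-O(\epsilon)}$ lines, and choose a line at infinity that loses at most half of the incidences. Pad the point set to size $v=p^{a+b+O(\epsilon)}$. Then $v^{7/8}<u<v^{8/7}$ and $u^{13}\le p^{14.3}$. The incidence theorem gives

$$
a+2b\le\tfrac{11}{15}(a+3b)+O(\epsilon),
$$

which is the claim.

Finally, suppose $f_{N-2}\le1.05$. The last item, with $j=N-2$, gives $f_{N-2}-f_{N-1}\le0.525+O(\epsilon)$. Applying the claim for $j=N-3,\dots,1$ yields

$$
f_1\le1.05+0.525\sum_{i\ge1}(3/4)^i+O(\epsilon)=2.625+O(\epsilon).
$$

For small $\epsilon$ this contradicts $f_1\ge11/4-\epsilon$. ∎

**Theorem 3.** *For all $n>\mu\ge1$ and all large $t$, some network with $t$ receivers and min-cut $n$ has no secure code over any prime field of size $p\le t^{\mu/12}$.*

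*Proof.* A pencil forces $p\ge r-1=t^{1/2-o(1)}$. This settles $\mu\le4$, and otherwise lets us assume that $p$ is large.

Let $\mu\ge5$ and $\ell=\lfloor(\mu+1)/2\rfloor$, so that $p\le t^{\ell/6}$. The base consists of $\ell$ pencils, and $\mathcal T=[r]^\ell$. Let $\nu$ give each word mass at most $110/r^\ell$. Choose $\eta$ to satisfy Lemma 7 for all $4\le N\le\mu+1$, with $R$ taken from Lemma 5 for $d=N-2$.

Start from the sum of the planes. As long as possible, pass to a proper subspace carrying more than a fraction $\eta$ of the current mass. This ends at a subspace $V$ with $\nu(V)\ge\eta^n$. By Lemma 3, its dimension $N$ is at least $\ell+1$. Condition $\nu$ on $V$.

Take $\mu+1$ roots that include those of the pencils. Among them choose $E_0$ so that $V\oplus\langle E_0\rangle$ is their span. With $d=N-2$ we have $|E_0|=\mu-1-d$.

The map $V\to\bar V$ is onto, because any $\mu$ roots span $V_0$ modulo $\mathcal S$. So its kernel is one-dimensional, and by security it contains no vector of $\Omega_\theta$. By Lemma 3, the preimage of a one-dimensional subspace has measure $O(r^{1-\ell})=o(1/p)$. This is hypothesis 1 of Lemma 5.

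One-dimensional subspaces of $V$ have measure $O(r^{-\ell})\le p^{-11/4}$. Lemma 7 therefore gives hypothesis 2. Since $\sigma^d\ge r^{2\ell-2}\ge Kp$, Lemma 5 supplies the witness. ∎

## VII. Connections with Other Schemes

### A. Coset codes and rank-metric codes

The lower bounds place no restriction on how the code is designed. They cover the constructions of [4] and [5]. They also cover the rank-metric scheme of [8], which is linear over an extension field, with $q$ the size of that field. They use the optimality of the rate through Lemma 1. Giving up some rate can permit much smaller fields [10].

### B. Points in general position

Lemmas 4 and 5 play the roles of a container theorem [15], [16] and a balanced supersaturation theorem. That combination was used to count point sets in general position over finite fields by Roche-Newton and Warren [17] and by Chen, Liu, Nie and Zeng [18], and it suggested our approach. Here the dependencies must also appear only after passing to $\bar V$.

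The conditioning step in Lemma 4 is the entropy argument known as correlation rounding [19]. The triangular tensor argument in Lemma 2 is in the spirit of the representative-set method of Kratsch and Wahlström [20].

## VIII. Conclusion

For fixed $\mu\ge2$ and $n\ge6(\mu-1)$, secure linear multicast at the optimal rate needs a field of size $t^{\mu-1-o(1)}$ on some networks, and size $O(t^{\mu-1})$ suffices on all of them. Multicast without secrecy never needs more than $O(t)$.

Several questions remain. We have not removed the logarithmic factors, and our constants grow very quickly with $\mu$. Apart from the case in Example 1, we have not determined the exact exponent when $n<6(\mu-1)$. When $k$ is much smaller than $\mu$, our lower bound with exponent linear in $\mu$ covers prime fields only, because the incidence theorem fails on subfields. Finally, our lower bounds do not cover general vector-linear or nonlinear codes.
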